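\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Sg}{S_{\mathrm{geo}}}
\newcommand{\EP}{E_{\mathrm P}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Singularities and Curvature of the Geometric Entanglement Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric entanglement entropy $\Sg(e)$ is the logarithm of the Fubini--Study density of pure states with bipartite von Neumann entropy $e$. Its slope is the mean Weingarten trace of the hypersurface of constant entanglement. Where does this function have transitions? Which curvature regimes lie between area-law and typical states?

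We answer the first question for all local dimensions $2\le m\le n$. The entropy is real analytic except at $e=\log k$, $k=2,\dots,m-1$. There it has exactly $(m-k)(n-k)+\lfloor(k^2-3)/2\rfloor$ derivatives, and we compute the leading singularity with its amplitude. For the second, let $\Delta$ be the deficit of $e$ from the Page value. We prove that $\Sg'\sim mn/e$ and $\Sg''=(mn/e^2)(1/\Delta-1+o(1))$ as $m\to\infty$, uniformly in $n$ and in $\Delta$ bounded below by any positive constant. The entropy thus turns from concave to convex one nat below the Page value, whatever the ratio of the dimensions.

We apply the results to qubits, qutrits and spin chains. In particular, $\Sg$ is concave when one party is a qubit, and fails to be concave for all but finitely many other pairs of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The von Neumann entropy of a reduced density matrix measures the entanglement of one pure state. Di~Cairano~\cite{dicairano} proposed to study instead the family of all its level sets in projective Hilbert space. He defined the geometric entanglement entropy $\Sg(e)$ as the logarithm of their weighted volume, and expressed its slope as the microcanonical average of a Weingarten trace. He evaluated both on a two-dimensional family of two-qubit states.

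That work leaves open the questions that motivated it. \emph{Are there geometric entanglement transitions, and of what order?} \emph{How does $\Sg$ scale with the two subsystems?} \emph{Do area-law and volume-law states belong to different curvature regimes?} These questions concern derivatives of the probability density of the entanglement of a Haar-random state.

Much is known about this random variable, including its mean~\cite{page,foong}, variance~\cite{vivo,wei}, higher cumulants~\cite{huang} and concentration~\cite{hlw}. Its tail exponent is known when one dimension is fixed and the other diverges~\cite{wakakuwa}. Such results do not control derivatives of the density. At finite size, Giraud computed the density of the purity in small dimensions~\cite{giraud}. Kastner, Schnetz and Schreiber classified the singularities that critical points of a Morse function produce in a density of states~\cite{kastner}. We borrow their use of the Morse lemma, but their theorem does not apply here, since the entanglement is not twice differentiable at its intermediate critical sets.

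The closest work in large dimension is the Coulomb-gas analysis of Nadal, Majumdar and Vergassola~\cite{nadal} and of Facchi \emph{et al.}~\cite{facchi13,facchi19}. For local dimensions $m=n$, their saddle-point calculations show that one Schmidt coefficient detaches from the others below the Page value. This picture guides our proof. The detachment is of first order for R\'enyi indices above one, and was found to be continuous for the von Neumann entropy. In the detached phase Ref.~\cite{facchi13} obtains $\Sg\approx m^2\log(e/\log m)$, which is concave. We prove this leading behavior for all ratios of the dimensions. We also show that its second derivative misses a term of the same order, which reverses the sign near the Page value.

This paper has three aims:
\begin{itemize}
\item to find every singularity of $\Sg$, with its order and amplitude, in every finite dimension (Theorem~\ref{thm1});
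\item to determine $\Sg$ and its first two derivatives in large dimension, from product states up to any fixed distance below the Page value (Theorem~\ref{thm2});
\item to apply these results to spin systems and to the question of when $\Sg$ is concave (Corollary~\ref{cor}).
\end{itemize}
To our knowledge, Theorem~\ref{thm1} and the law for the second derivative have not appeared before, even heuristically.

\section{Projective Hilbert space and Schmidt spectra}

Let $\mathcal H=\mathbb C^m\otimes\mathbb C^n$ with $2\le m\le n$, and normalize the Fubini--Study volume of $\mathcal P(\mathcal H)$ to one. Logarithms are natural. The letter $e$ always denotes a value of the entanglement, and exponentials are written $\exp$.

The eigenvalues $\lambda$ of the reduced density matrix, listed in random order, lie in the probability simplex $T_m$. Their law $\PP_{m,n}$ has the density~\cite{lloyd,zs}
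\begin{equation}\label{w}
w(\lambda)=C_{m,n}\,\mathcal V(\lambda)^2\prod_i\lambda_i^{n-m},\qquad
C_{m,n}=\frac{(mn-1)!}{\prod_{j=1}^m j!\,(n-j)!}
\end{equation}
with respect to $d\lambda_1\cdots d\lambda_{m-1}$, where $\mathcal V(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$.

\subsection{Entanglement as a function of the spectrum}

For any probability vector write $E(\lambda)=-\sum_i\lambda_i\log\lambda_i$, and let $h(t)=E(t,1-t)$. A spectrum is \emph{flat of rank $k$} if it has $k$ entries $1/k$ and the others vanish. Its entanglement is $\log k$.

We repeatedly split the spectrum as $\lambda=((1-t)a,tb)$, with $a\in T_k$ and $b\in T_{m-k}$. Put $c_k=(m-k)(n-k)$. Substitution gives
\begin{align}
E(\lambda)&=h(t)+(1-t)E(a)+tE(b),\label{splitE}\\
\PP_{m,n}(d\lambda)&=\frac{C_{m,n}}{C_{m-k,n-k}}\,t^{c_k-1}(1-t)^{k(n-m+k)-1}
\prod_{i,j}\big[(1-t)a_i-tb_j\big]^2\nonumber\\
&\qquad\times\mathcal V(a)^2\prod_ia_i^{n-m}\;dt\,da\,\PP_{m-k,n-k}(db).\label{split}
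\end{align}

\section{Geometric entanglement entropy}

\subsection{Density of states}

Let $\Sigma_e=\{E=e\}\subset\mathcal P(\mathcal H)$ and $\bm\xi=\nabla E/\|\nabla E\|^2$. The objects introduced in Ref.~\cite{dicairano} are
\begin{equation}
\omega(e)=\int_{\Sigma_e}\frac{d\sigma_{\mathrm{FS}}}{\|\nabla E\|},\qquad
\Sg=\log\omega,\qquad \mathrm{Tr}\,W_{\bm\xi}=\operatorname{div}\bm\xi .
\end{equation}
By the coarea formula, $\omega$ is the probability density of $E$ under $\PP_{m,n}$. The slope of the entropy is the microcanonical average
\begin{equation}\label{weing}
\Sg'(e)=\langle\mathrm{Tr}\,W_{\bm\xi}\rangle_e .
\end{equation}
Since $E$ is not smooth at rank-deficient states, we justify Eq.~\eqref{weing} for $e\neq\log k$ in Sec.~\ref{regular}.

\subsection{Transitions and curvature regimes}

For $1\le k\le m$ define $d_k=(k^2-1)/2$, $N_k=c_k+\lfloor d_k\rfloor-1$, and
\begin{equation}\label{Ak}
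A_k=(mn-1)!\,(2\pi)^{(k-1)/2}\,k^{-k(m+n-3k/2)}\prod_{j=1}^k\frac{(j-1)!}{(m-j)!\,(n-j)!}.
\end{equation}

\begin{theorem}\label{thm1}
Let $2\le m\le n$. The density $\omega$ is positive on $(0,\log m)$ and real analytic there, except at $\log2,\dots,\log(m-1)$. Near $\log k$, $2\le k\le m-1$, it is of class $C^{N_k}$, and as $y\downarrow0$,
\begin{align}
\omega^{(N_k)}(\log k+y)-\omega^{(N_k)}(\log k)&\sim\frac{A_k}{\log^{c_k}(1/y)}&&(k\text{ odd}),\label{odd}\\
\omega^{(N_k)}(\log k-y)-\omega^{(N_k)}(\log k)&\sim\frac{2A_k\sqrt{y/\pi}}{\log^{c_k}(1/y)}&&(k\text{ even}).\label{even}
\end{align}
Hence $\Sg$ has exactly $N_k$ derivatives at $\log k$. At the endpoints,
\begin{equation}\label{ends}
\omega(y)\sim\frac{A_1\,y^{c_1-1}}{\Gamma(c_1)\log^{c_1}(1/y)},\qquad
\omega(\log m-y)\sim\frac{A_m\,y^{d_m-1}}{\Gamma(d_m)} .
\end{equation}
\end{theorem}

For large systems, put
\begin{equation}
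L=\log m,\qquad \EP=L-\frac{m}{2n},\qquad \Delta=\EP-e,\qquad \eta=\frac{\log^2L}{L}.
\end{equation}
Here $\EP$ is the Page value. For $0<e<\EP$, let $t_*$ be the unique solution in $(0,1)$ of $h(t_*)+t_*\EP=e$.

\begin{theorem}\label{thm2}
For every $\delta\in(0,1]$ there is $m_0$ such that, for all $n\ge m\ge m_0$ and $0<e\le\EP-\delta$,
\begin{align}
\Sg(e)&=mn\,(\log t_*)\,[1+O(\eta)],\label{S0}\\
\Sg'(e)&=\frac{mn}{e}\,[1+O(\eta)],\label{S1}\\
\Sg''(e)&=\frac{mn}{e^2}\Big[\frac1\Delta-1+O(\eta)\Big].\label{S2}
\end{align}
The implied constants depend only on $\delta$.
\end{theorem}

Thus $\Sg$ is strictly concave for $\Delta\ge1+C\eta$ and strictly convex for $\delta\le\Delta\le1-C\eta$, with $C=C(\delta)$. For fixed $\Delta\ne1$, the microcanonical specific heat obeys
\begin{equation}
-\frac{(\Sg')^2}{\Sg''}\sim mn\,\frac{\Delta}{\Delta-1}.
\end{equation}
It is negative within the last nat below the Page value. Such a window is called a convex intruder~\cite{gross}.

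\section{Geometry of the level sets at finite size}

This section proves Theorem~\ref{thm1}.

\subsection{Regular levels}\label{regular}

We move between levels with the polynomial vector field
\begin{equation}
X_i=\lambda_i(P-\lambda_i),\qquad P=\sum_j\lambda_j^2 .
\end{equation}
It is proportional to the gradient of the purity, whose flow was used to classify entanglement in Ref.~\cite{sawicki}. It is tangent to every face of $T_m$, and
\begin{equation}
XE=\sum_{i<j}\lambda_i\lambda_j(\lambda_i-\lambda_j)\log\frac{\lambda_i}{\lambda_j}\ge0
\end{equation}
vanishes only at flat spectra. Since $X_i/\lambda_i$ and $(X_i-X_j)/(\lambda_i-\lambda_j)$ are polynomials, so is $\Theta=w^{-1}\operatorname{div}(wX)$.

The flow $\Phi_z$ of $X$ extends holomorphically to a disc of complex times $z$, whose radius is independent of $\lambda\in T_m$. It has the form $(\Phi_z\lambda)_i=\lambda_i\exp f_i(z,\lambda)$, with $f_i$ bounded, continuous and holomorphic in $z$. Therefore
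\begin{equation}
E(\Phi_z\lambda)=-\sum_i(\lambda_i\log\lambda_i+\lambda_if_i)\exp f_i
\end{equation}
is holomorphic in $z$ and bounded uniformly in $\lambda$, including on the boundary of $T_m$.

Fix $e_0\in(0,\log m)$ different from every $\log k$. Then $XE$ is bounded below near the compact set $\{E=e_0\}$. By the inverse function theorem, $E(\Phi_\zeta\lambda)=e_0+x$ has a solution $\zeta(x,\lambda)$ that is bounded and holomorphic in a disc of values of $x$, uniformly over this set. Every point of a nearby level lies on exactly one flow line through the set. Changing variables along these lines gives
\begin{equation}\label{flow}
\omega(e_0+x)=\int_{\{E=e_0\}}\partial_x\zeta\;\exp\Big(\int_0^{\zeta}\Theta(\Phi_z\lambda)\,dz\Big)\,d\nu(\lambda),
\end{equation}
where $d\nu$ is the flux of $wX$ through the level. This measure is finite, because the level lies in the boundary of a bounded convex set. Hence $\omega$ is analytic at $e_0$.

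Now let $\chi$ be smooth on $T_m$ and vanish near the flat spectra of rank $k$. The same argument applies at $e_0=\log k$ to the measure $\chi\,\PP_{m,n}$, with the extra factor $\chi(\Phi_\zeta\lambda)$ in Eq.~\eqref{flow}. This part of the measure contributes a $C^\infty$ density near $\log k$. Every level in $(0,\log m)$ contains points where $w>0$ and $XE>0$, so $\omega$ is positive.

We can also justify Eq.~\eqref{weing}. On spectra, $\bm\xi$ has components $-\lambda_i(\log\lambda_i+E)/V$, where $V=\sum_i\lambda_i(\log\lambda_i+E)^2$. Away from flat spectra its normal component vanishes on the faces, and $w^{-1}\operatorname{div}(w\bm\xi)=O(1+\sum_i|\log\lambda_i|)$ is integrable. Integration by parts gives Eq.~\eqref{weing} for almost every $e$. The functions $\log\lambda_i$ change by bounded amounts along $\Phi_z$. Dominated convergence in the coordinates of Eq.~\eqref{flow} then makes both sides continuous.

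\subsection{Normal form at a flat spectrum}

Fix $2\le k\le m-1$ and write $c=c_k$, $d=d_k$. There are $\binom mk$ flat spectra of rank $k$, with equal contributions. Near one of them, Eq.~\eqref{splitE} reads
\begin{equation}
E-\log k=v-u,\qquad u=(1-t)[\log k-E(a)],\qquad v=h(t)+t[E(b)-\log k].
\end{equation}
We localize with smooth cutoffs in $t$ and $u$. These are smooth functions of $\lambda$, because they involve only the $k$ large eigenvalues.

The analytic Morse lemma gives coordinates $z\in\mathbb R^{k-1}$ for $a$, depending analytically on $t$, in which $u=|z|^2$. The factor $\mathcal V(a)^2$ vanishes to order $k(k-1)$ at $z=0$. The spherical mean of an analytic function of $z$ is analytic in $u$. After the angular integration, the localized measure~\eqref{split}, summed over the $\binom mk$ copies, is therefore
\begin{equation}\label{normal}
F(t,u,b)\,t^{c-1}u^{d-1}\,dt\,du\,\PP_{m-k,n-k}(db).
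\end{equation}
Here $F$ is smooth and compactly supported in $t,u\ge0$, uniformly in $b$.

To find $F(0,0,b)$, put $a_i=1/k+x_i$, so that $u\simeq k|x|^2/2$ at $t=0$. The Gaussian Vandermonde integral on the hyperplane $\sum_ix_i=0$ is
\begin{equation}
\int\mathcal V(x)^2\exp(-k|x|^2/2)\,dx_1\cdots dx_{k-1}=(2\pi)^{(k-1)/2}k^{-k^2/2}\prod_{j=1}^kj!\,.
\end{equation}
By Eq.~\eqref{split}, $\Gamma(d)F(0,0,b)$ equals this integral times $\binom mk k^{-2k(m-k)-k(n-m)}C_{m,n}/C_{m-k,n-k}$. Inserting Eq.~\eqref{w} gives
\begin{equation}\label{F0}
F(0,0,b)=\frac{A_k}{\Gamma(c)\Gamma(d)} .
\end{equation}

Next we replace $t$ by $v$. Put $\ell=\log(1/t)$. Then $\partial_tv=\ell+\log(1-t)+E(b)-\log k$, so $v\sim t\ell$ and $\ell\sim\log(1/v)$. Consider expressions $t^\alpha\ell^{-\beta}U(t,1/\ell)$ with $U$ smooth. The operator $\partial_v=(\partial_tv)^{-1}\partial_t$ maps such an expression to $t^{\alpha-1}\ell^{-\beta-1}\widetilde U(t,1/\ell)$, with $\widetilde U$ smooth and $\widetilde U(0,0)=\alpha U(0,0)$. Apply this $c-1$ times to
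\begin{equation}
G(v,u)=\int\frac{t^{c-1}F}{\partial_tv}\;\PP_{m-k,n-k}(db).
\end{equation}
All derivatives $\partial_u^i\partial_v^jG$ with $j\le c-1$ tend to zero as $v\downarrow0$. They remain continuous when $G$ is extended by zero to $v\le0$. By Eq.~\eqref{F0}, the function $H=\Gamma(d)\,\partial_v^{c-1}G$ satisfies
\begin{equation}\label{H}
H(v,u)=\frac{A_k+o(1)}{\log^c(1/v)}\qquad\text{as }v\downarrow0,\ u\to0 .
\end{equation}

\subsection{Order of the singularity}

The localized density at $\log k+x$ is $\int_0^\infty u^{d-1}G(x+u,u)\,du$. Its derivative of order $c-1$ is $I_d[H](x)$, where
\begin{equation}
I_\alpha[H](x)=\frac1{\Gamma(\alpha)}\int_x^\infty(v-x)^{\alpha-1}H(v,v-x)\,dv,\qquad I_0[H](x)=H(x,0).
\end{equation}
All the functions $I_\alpha[\partial_u^iH]$ are continuous. For $\alpha\ge1$ we have $I_\alpha[H]'=-I_{\alpha-1}[H]-I_\alpha[\partial_uH]$. Iterating $\lfloor d\rfloor$ times shows that $\omega\in C^{N_k}$ near $\log k$, and that
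\begin{equation}
\omega^{(N_k)}(\log k+x)=(-1)^{\lfloor d\rfloor}I_{d-\lfloor d\rfloor}[H](x)+(\text{a $C^1$ function of $x$}).
\end{equation}

If $k$ is odd, $d$ is an even integer, and Eq.~\eqref{H} gives Eq.~\eqref{odd}. If $k$ is even, $\lfloor d\rfloor=d-1/2$ is odd, and the left side of Eq.~\eqref{even} equals
\begin{equation}
\sqrt{\frac y\pi}\int_0^\infty\big[r^{-1/2}-(1+r)^{-1/2}\big]H(yr,yr)\,dr+O(y).
\end{equation}
The part $r>y^{-1/2}$ of the integral is $O(y^{1/4})$. On the rest, $H(yr,yr)\log^c(1/y)$ is bounded and tends pointwise to $A_k$. The bracket integrates to $2$, which proves Eq.~\eqref{even}.

For $k=1$ the variable $u$ is absent, and for $k=m$ the variable $t$ is absent. The same normal form then gives Eq.~\eqref{ends} directly. \qed

\section{Examples}

\subsection{A qubit and a qudit}

For $m=2$ put $\lambda=(1\pm\tanh a)/2$ with $a>0$. Then $e$ decreases with $a$, and Eq.~\eqref{w} gives $\omega\propto\tanh^2\!a\,(\cosh a)^{4-2n}/a$. Differentiating and expanding $\coth a$ in partial fractions,
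\begin{equation}\label{qubit}
\Sg'=(n-2)\frac{\sinh2a}{a}+\frac{\sinh^2a}{a^2}-\frac1{a^2}-\sum_{j\ge1}\frac4{a^2+\pi^2j^2}.
\end{equation}

For two qubits with Schmidt angle $\theta\in(0,\pi/4)$, the density is $\omega=3\cos^2(2\theta)/\log\cot\theta$, an immediate consequence of Ref.~\cite{zs}. It behaves as $6/\log(1/e)$ near product states and as $3\sqrt{2(\log2-e)}$ near Bell states, in agreement with Eq.~\eqref{ends}. The divergence at Bell states found in Ref.~\cite{dicairano} belongs to the two-dimensional family used there. It is absent on the full state space.

\subsection{Two qutrits}

For $m=n=3$ there is one transition, at $e=\log2$, with $c_2=N_2=1$. Equation~\eqref{even} becomes
\begin{equation}
\omega'(\log2-y)-\omega'(\log2)\sim\frac{315\sqrt{2y}}{\log(1/y)} .
\end{equation}
The mean Weingarten trace extends continuously through $\log2$, but has infinite slope from the left.

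\subsection{Concavity}

\begin{corollary}\label{cor}
The entropy $\Sg$ is strictly concave for $m=2$ and every $n$. Among the pairs with $3\le m\le n$, it is concave for at most finitely many.
\end{corollary}

\begin{proof}
The right side of Eq.~\eqref{qubit} increases strictly with $a$, which proves the first claim. Theorem~\ref{thm2} with $\delta=\Delta=1/2$ excludes all large $m$. It remains to fix $m\ge3$ and let $n\to\infty$.

Laplace's method applied to Eq.~\eqref{w} gives $-n^{-1}\log\PP_{m,n}(E\le\log m-y)\to I(y)$, as in Ref.~\cite{wakakuwa}. Here $I(y)$ is the minimum of $-\sum_i\log(m\lambda_i)$ subject to $\log m-E(\lambda)\ge y$. A log-concave density has a log-concave distribution function~\cite{prekopa}. If $\Sg$ were concave for infinitely many $n$, then $I$ would be convex.

With $m\lambda_i=1+x_i$, Taylor expansion gives $m[\log m-E]=|x|^2/2+O(|x|^3)$ and
\begin{equation}
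-\sum_i\log(m\lambda_i)=m[\log m-E(\lambda)]-\frac16\sum_ix_i^3+O(|x|^4).
\end{equation}
Thus $I(0)=0$ and $I(y)/y\to m$ as $y\downarrow0$, so convexity would force $I(y)\ge my$. The choice $x=\varepsilon(m-1,-1,\dots,-1)$ has $\sum_ix_i^3=m(m-1)(m-2)\varepsilon^3$, and violates this for small $\varepsilon>0$.
\end{proof}

\subsection{Spin chains}

For a block of $\ell\le N/2$ sites in a chain of $N$ qubits, $m=2^\ell$ and $mn=2^N$. As $\ell\to\infty$, Eq.~\eqref{S0} gives
\begin{equation}
2^{-N}\Sg\sim
\begin{cases}
-\log\ell, & e\text{ constant or proportional to }\log\ell,\\
\log\alpha, & e=\alpha\,\ell\log2,\quad 0<\alpha<1,\\
-\Delta/(\ell\log2), & \Delta>0\text{ constant}.
\end{cases}
\end{equation}
In the first two cases $\Sg'\sim2^N/e$ and $\Sg''\sim-2^N/e^2$. Area laws, logarithmic laws and submaximal volume laws therefore share one curvature regime. The second derivative changes sign only at $\Delta=1+O(\log^2\ell/\ell)$.

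\section{Computation of the Weingarten trace in large dimension}

This section proves Theorem~\ref{thm2}. We fix $\delta$ and take $m$ large. The constants $c,C>0$ depend only on $\delta$ and may change from line to line. All estimates are uniform in $n$ and $e$. Put
\begin{equation}
D=(m-1)(n-1),\qquad\tau=L^3/m,\qquad\PP'=\PP_{m-1,n-1},
\end{equation}
and write $\EE'$ for expectation under $\PP'$.

\subsection{Separating the largest Schmidt coefficient}

Write the spectrum as $(p,t\mu)$, where $p=1-t$ is the largest eigenvalue and $\mu\in T_{m-1}$. Let $s=E(\mu)$ and $\hat\mu=\max_j\mu_j$. Then $e=h(t)+ts$. Define
\begin{equation}
g=\log\frac pt+s=\sum_j\mu_j\log\frac p{t\mu_j},\qquad
\gamma=s+\log\hat\mu=\sum_j\mu_j\log\frac{\hat\mu}{\mu_j}\ge0 .
\end{equation}
The condition $p\ge t\hat\mu$ reads $g\ge\gamma$. Since $g$ is the $t$-derivative of the concave function $h(t)+ts$, there is at most one solution $t(e,s)$ with $g>0$. It satisfies
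\begin{equation}\label{ids}
\begin{gathered}
tg=e+\log p,\qquad pg=s-e-\log t,\qquad \partial_et=\frac1g,\qquad\partial_st=-\frac tg,\\
\partial_e(tg)=1-\frac1{pg},\qquad\partial_sg=1+\frac1{pg}.
\end{gathered}
\end{equation}
Let $\mathcal A$ be the set of $\mu$ for which this solution exists and has $g\ge\gamma$. Equation~\eqref{split} with $k=1$ gives
\begin{equation}\label{rep}
\omega(e)=K\,\EE'W,\qquad W=\frac{R\,t^D}{tg}\,1_{\mathcal A},\qquad R=p^{n-m}\prod_j(p-t\mu_j)^2 .
\end{equation}
Here $K=A_1/(D-1)!$, and Stirling's formula gives $\log K=O(nL)$.

The quantity $tg=\sum_i\lambda_i\log(p/\lambda_i)$ vanishes only at flat spectra, and $R$ vanishes to second order at $p=t\hat\mu$. So $\partial_eW$ is locally Lipschitz in $e\ne\log k$, uniformly in $\mu$. Hence $\omega^{(j)}=K\,\EE'\partial_e^jW$ for $j\le2$ and almost every $e$. It suffices to treat such $e$, because $\Sg\in C^2$ for $m\ge4$ by Theorem~\ref{thm1}.

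\subsection{The dominant spectra}

Let $J=[\EP-\delta/2,L]$, an interval of length at most one, and
\begin{equation}
\mathcal G=\{\mu:\ \hat\mu\le\tau,\ s\in J\}.
\end{equation}
For $s\in J$ we have $ps=s-e+h(p)\ge\delta/2$. Together with Eq.~\eqref{ids} and the inequality $|\log p|/t\le1+|\log p|$, this gives
\begin{equation}\label{onJ}
p\ge\frac{\delta}{2L},\qquad g\ge\frac L2,\qquad pg\ge\frac\delta2,\qquad tg=e\,[1+O(\eta)].
\end{equation}
In particular $\mathcal G\subset\mathcal A$, since $\gamma\le3\log L$ on $\mathcal G$. Also, for $s\in J$,
\begin{equation}\label{pg}
\frac1{pg}=\frac1\Delta+O(\eta+|s-\EP|).
\end{equation}
Indeed, $pg=\Delta+(s-\EP)-\log t$. If $p\le1/2$, then $|\log t|\le2p\le C\Delta/L$. Otherwise $\Delta\ge L/4$, and both fractions are $O(1/L)$.

On $\mathcal G$ write $\log W=\Psi(s)+\Xi$, where
\begin{equation}
\Psi=(D-1)\log t+(m+n-2)\log p-\frac{2t}p-\log g,\qquad
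\Xi=2\sum_j\Big[\log\Big(1-\frac{t\mu_j}p\Big)+\frac{t\mu_j}p\Big].
\end{equation}
Since $\sum_j\mu_j^2\le\tau$, the quantities $\Xi$, $e\,\partial_e\Xi$ and $e^2\partial_e^2\Xi$ are $O(\tau L^4)=o(1)$. Differentiating $\Psi$ gives
\begin{equation}\label{dPsi}
\partial_e\Psi=\frac{D+q}{tg},\qquad\partial_s\Psi=-\frac{D+q+1}g,\qquad
q=\frac1{pg}-1-\frac{(m+n-2)t}p-\frac{2t}{p^2}.
\end{equation}
By Eq.~\eqref{onJ}, $q$, $e\,\partial_eq$ and $\partial_sq$ are $O(nL^3)$. Moreover $\partial_s\log(tg)=1/(pg^2)=O(1/L)$. Therefore, on $J$,
\begin{equation}\label{Psib}
-\frac{CD}L\le\partial_s\Psi\le0,\qquad|\partial_s^2\Psi|\le\frac{CD}{L^2},\qquad|\partial_s\partial_e\Psi|\le\frac{CD}{eL}.
\end{equation}

\begin{lemma}\label{lem1}
Let $Z=\EE'[W1_{\mathcal G}]$ and $\QQ=W1_{\mathcal G}\PP'/Z$. Then
\begin{equation}
\log Z=\Psi(\EP)+O(D\eta/L),\qquad\EE_{\QQ}|s-\EP|\le C\eta,\qquad\Var_{\QQ}s\le\frac{C\log^2L}{D}.
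\end{equation}
Moreover, $\PP'(\mathcal G)\ge1/2$ and $\PP'(\hat\mu\le\tau,\ s\notin J)\le\exp(-cD/\log^2L)$.
\end{lemma}

\begin{proof}
Under $\PP'$, the $\mu_j$ are the squared singular values of an $(m-1)\times(n-1)$ matrix $\psi$ that is uniform on the unit sphere $S^{2D-1}$. We use concentration on this sphere as in Ref.~\cite{hlw}. In the spirit of Ref.~\cite{asw}, we first remove the effect of large singular values on the Lipschitz constant.

Let $\varphi(x)=-x\log(mx)$ for $x\le\tau$, continued by its tangent line for $x>\tau$, and put $\widetilde E=L+\sum_j\varphi(\mu_j)$. On the sphere $0\le\widetilde E\le L$, and $\widetilde E=s$ when $\hat\mu\le\tau$. The even function $f(\sigma)=\varphi(\sigma^2)$ satisfies
\begin{equation}
f''\ge-6-6\log L,\qquad \sum_jf'(\sigma_j)^2\le C\log^2L\quad\text{if }\sum_j\sigma_j^2\le1 .
\end{equation}
So $\widetilde E$ is $C\log L$-Lipschitz on the unit ball. A sum of an even convex function over the singular values is convex in the matrix~\cite{lewis}, so $\widetilde E+C(\log L)\|\psi\|^2$ is convex. These two facts give $\widetilde E''\ge-C\log L$ along unit-speed great circles, in the sense of distributions.

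Continue $\Psi$ to the left of $J$ by its tangent line. For $0\le\beta\le1$, let $\PP_\beta$ be the probability measure on the sphere with density proportional to $\exp[\beta\Psi(\widetilde E)]$. By Eq.~\eqref{Psib}, the second derivative of $\beta\Psi(\widetilde E)$ along great circles is at most $CD(\log L)/L$.

The Bakry--\'Emery criterion~\cite{bgl} concerns a density proportional to $\exp U$ with $\mathrm{Ric}-\mathrm{Hess}\,U\ge\kappa>0$. It states that every $\Lambda$-Lipschitz function has variance at most $\Lambda^2/\kappa$, and exceeds its mean by $x$ with probability at most $\exp(-\kappa x^2/2\Lambda^2)$. The sphere has $\mathrm{Ric}=2D-2$, so the criterion applies to $\PP_\beta$ with $\kappa=D$. The lack of smoothness is harmless: averaging $U$ over small rotations preserves the Hessian bound and converges uniformly.

For unit vectors $a,b$, the function $\mathrm{Re}\langle a,\psi b\rangle$ is $1$-Lipschitz and has mean zero by phase invariance. A union bound over $1/4$-nets of the two unit spheres gives
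\begin{equation}
\PP_\beta(\hat\mu>\tau)\le9^{4n}\exp(-D\tau/8)\le\exp(-cnL^3).
\end{equation}
Page's formula~\cite{page,foong} for the mean entanglement in dimensions $m\le n$ is $\sum_{j=n+1}^{mn}1/j-(m-1)/2n$. Applied to $(m-1,n-1)$, it now yields $\EE_0\widetilde E=\EP+O(1/m)$. The variance bound gives $\Var_\beta\widetilde E\le C\log^2L/D$ and
\begin{equation}
\Big|\frac d{d\beta}\EE_\beta\widetilde E\Big|=\big|\mathrm{Cov}_\beta(\widetilde E,\Psi(\widetilde E))\big|\le\frac{C\log^2L}D\cdot\frac DL=C\eta .
\end{equation}
Hence $\EE_\beta|\widetilde E-\EP|\le C\eta$ and $\PP_\beta(\mathcal G)\ge1/2$. The tail bound at $\beta=0$ proves the last assertion of the lemma.

Since $\Xi=o(1)$ and $\PP_1(\mathcal G)\ge1/2$, we have $\QQ\le C\,\PP_1$ as measures on spectra. This transfers the two moment bounds to $\QQ$. Finally,
\[
\log Z=\log\EE'\exp\Psi(\widetilde E)+O(1)=\int_0^1\EE_\beta\Psi(\widetilde E)\,d\beta+O(1)=\Psi(\EP)+O(D\eta/L).\qedhere
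\]
\end{proof}

\subsection{The remaining spectra}

\begin{lemma}\label{lem2}
For $j=0,1,2$,
\begin{equation}
\EE'\big[\,|(e^j\partial_e^j)W|\,1_{\mathcal A\setminus\mathcal G}\big]\le\exp(-cnL^2)\,Z .
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal A$, $R$ is a product of at most $2n$ affine functions of $t$, with values in $[0,1]$ and slopes of modulus at most $2$. Also $p\ge1/m$, and so $e/(tg)\le1+(1+L)/g$. Differentiating Eq.~\eqref{rep} with the help of Eq.~\eqref{ids} gives
\begin{equation}\label{dW}
e\,|(e^j\partial_e^j)W|\le(mn)^C\,t^D\,(1+g^{-5}).
\end{equation}
If $\hat\mu\le\tau$, the term $g^{-5}$ can be dropped. Indeed, Markov's inequality applied to the sum defining $g$ shows that at least $1/(2\tau)\ge4$ indices $i$ have $\log(p/t\mu_i)\le2g$. For these $p-t\mu_i\le2g$. At least six such factors survive in each term when $R$ is differentiated twice.

Put $M(B)=\EE'[t^D1_B]$. On $\mathcal G$ we have $R\ge(c/L)^{2n}$, $tg\le e$ and $t\ge t_*\exp(-2/L)$. Hence
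\begin{equation}\label{MG}
e\,Z\ge\exp(-CnL)\,M(\mathcal G),\qquad M(\mathcal G)\ge\tfrac12\,t_*^D\exp(-2D/L).
\end{equation}
We divide $\mathcal A\setminus\mathcal G$ into three parts, defined within $\mathcal A$ by
\begin{equation}
B_1=\{\hat\mu\le\tau,\ s\notin J\},\qquad B_2=\{\hat\mu>\tau,\ \gamma\le9\},\qquad B_3=\{\hat\mu>\tau,\ \gamma>9\}.
\end{equation}
For the first two, put $u=\EP-s$ and $\varrho=t/t_*$. We have $e/t=s+h(t)/t$ with $0\le h(t)/t-\log(1/t)\le1$. Also $e/t\ge g+1\ge\gamma+1$ by Eq.~\eqref{ids}. Comparing $e/t_*$ with $e/t$ gives, for $u\ge0$,
\begin{equation}\label{ratio}
1\le\varrho\le1+\frac{u+1+\log\varrho}{\max(s,\gamma+1)} .
\end{equation}

\emph{The set $B_1$.} Here $s\ge L-3\log L$, so Eq.~\eqref{ratio} gives $\log\varrho\le C(\log L)/L$. By Lemma~\ref{lem1},
\begin{equation}\label{B1}
M(B_1)\le t_*^D\exp(-cD/\log^2L).
\end{equation}

\emph{The set $B_2$.} Here $s=\gamma-\log\hat\mu$ gives $2\log L\le u\le L$. Equation~\eqref{ratio} then gives $\varrho\le[1+o(1)]u/(\gamma+1)\le2L$.

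Let $r=\lfloor m/\log^2L\rfloor$, and let $\theta$ be the sum of all but the $r$ largest $\mu_j$. Each term of this sum is at most $(\log^2L)/m$, whereas $\hat\mu\ge\exp(-s)\ge\exp(u)/m$. Thus $\gamma\ge\theta\,(u-2\log\log L)$. It follows that $g\ge\gamma\ge\theta$ and
\begin{equation}\label{rt}
\varrho\,\theta\le[1+o(1)]\frac\gamma{\gamma+1}\le0.95 .
\end{equation}

Now $\theta=\min_\Pi\|(1-\Pi)\psi\|^2$, the minimum being over projections of rank $r$. Put $r'=r(n-1)$. For fixed $\Pi$, this squared norm has the law $\mathrm{Beta}(D-r',r')$, so it is at most $x$ with probability at most $\binom D{r'}x^{D-r'}$. By volume comparison, the projections have an $\varepsilon$-net in operator norm with at most $(5/\varepsilon)^{2r(m-1)}$ points. Take $\varepsilon=\sqrt x/\log L$. Since $r'=O(D/\log^2L)$, the union bound gives
\begin{equation}
\PP'(\theta\le x)\le\exp[o(D)]\,x^{D-2r'},\qquad0<x\le1 .
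\end{equation}
With $D'=D-2r'-6$, this implies $\EE'\theta^{-D'-5}\le\exp[o(D)]$. Use Eq.~\eqref{rt} for $D'$ of the factors in $\varrho^D$, and $\varrho\le2L$ for the others. Since $(2L)^{D-D'}=\exp[o(D)]$, we obtain
\begin{equation}\label{B2}
\EE'\big[t^D(1+g^{-5})1_{B_2}\big]\le t_*^D\exp(-cD).
\end{equation}

\emph{The set $B_3$.} Here $g>9$. We show that lowering the second eigenvalue at fixed $e$ gains volume. Write $\mu=(x,\nu)/(1+x)$ with $x>0$ and $\nu\in T_{m-2}$. The full spectrum is then $(y,x,\nu)/Y$, where $Y=1+x+y=(1+x)/t$. By Eq.~\eqref{split},
\begin{equation}\label{xnu}
t^D\,\PP'(d\mu)\propto Y^{-D}Q(x)\,dx\,\PP_{m-2,n-2}(d\nu),\qquad Q(x)=x^{n-m}\prod_j(x-\nu_j)^2 .
\end{equation}
Fix $\nu$, and let $x_0\ge\max_j\nu_j$ give a point of $B_3$. Then $x_0>\tau$. Let $x$ decrease from $x_0$ to $x_0/4$ at fixed $e$. With $\ell=\log(y/x)$ we have $g-\ell=s+\log[x/(1+x)]$, and Eq.~\eqref{ids} gives
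\begin{equation}
\frac{ds}{dx}=-\frac{g-\ell}{1+x},\qquad\frac{dy}{dx}=\frac\ell{tg}-1,\qquad\frac{d\log Y}{dx}=\frac{\ell}{g\,(1+x)} .
\end{equation}
As long as $s$ is at least its initial value, $g-\ell\ge9-\log4>0$. So $s$ increases along the path, $t(e,s)$ remains defined, and $g$ stays above $9$.

Initially $y\ge x_0$. Whenever $y=x_0$, we have $\ell\le\log4$ and $t\ge1/5$. Then $tg>\ell$, so $y$ increases as $x$ decreases. Hence $y\ge x_0$ throughout, and the path stays in $\mathcal A$.

In particular $\ell\ge0$, so $Y$ decreases along the path. For $x\le x_0/2$ we have $\ell\ge\log2$ and $g\le\ell+L$, so $\ell/g\ge1/(2L)$. Integrating over $[x_0/3,x_0/2]$ gives
\begin{equation}
Y(x_0)^{-D}\le\exp(-cD\tau/L)\,Y(x)^{-D},\qquad x_0/4\le x\le x_0/3 .
\end{equation}
The polynomial $Q$ is nonnegative for $x>0$ and has degree at most $2n$. Expanding it in the Legendre polynomials of $[x_0/4,x_0/3]$ gives $Q(x_0)\le C^nx_0^{-1}\int_{x_0/4}^{x_0/3}Q\,dx$. Since $D\tau/L\ge cnL^2$,
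\begin{equation}
Y(x_0)^{-D}Q(x_0)\le C^n\exp(-cnL^2)\,\frac1{x_0}\int_{x_0/4}^{x_0/3}Y^{-D}Q\,1_{\mathcal A}\,dx .
\end{equation}
Integrate over $x_0$ and $\nu$, using $\int_{3x}^{4x}dx_0/x_0<1$, and sum over the position of the largest $\mu_j$. By Eq.~\eqref{xnu}, this yields
\begin{equation}\label{B3}
M(B_3)\le\exp(-cnL^2)\,M(\mathcal A).
\end{equation}

Equations~\eqref{MG}, \eqref{B1}, \eqref{B2} and~\eqref{B3} imply $M(\mathcal A)\le2M(\mathcal G)$. The three parts therefore contribute at most $(mn)^C\exp(-cnL^2)M(\mathcal G)$ to the expectation of the bound~\eqref{dW}. The first inequality in Eq.~\eqref{MG} completes the proof.
\end{proof}

\subsection{Microcanonical averages}

By Eq.~\eqref{rep} and the two lemmas,
\begin{equation}
\Sg=\Psi(\EP)+O(D\eta/L)=D\log t_*+O(|\log t_*|+D\eta/L).
\end{equation}
Since $|\log t_*|\ge1-t_*\ge\delta/L$, this proves Eq.~\eqref{S0}.

For the derivatives, Lemma~\ref{lem2} allows us to restrict the expectations to $\mathcal G$:
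\begin{align}
\Sg'&=\EE_{\QQ}\,\partial_e\log W+o(1/e),\\
\Sg''&=\EE_{\QQ}\,\partial_e^2\log W+\Var_{\QQ}(\partial_e\log W)+o(1/e^2).
\end{align}
Equations~\eqref{ids}, \eqref{onJ} and~\eqref{dPsi}, with the bounds on $\Xi$, give on $\mathcal G$
\begin{equation}
\partial_e\log W=\frac De\,[1+O(\eta)],\qquad
\partial_e^2\log W=\frac D{e^2}\Big[\frac1{pg}-1+O(\eta)\Big].
\end{equation}
The first relation proves Eq.~\eqref{S1}. By Eq.~\eqref{pg} and Lemma~\ref{lem1}, $\EE_{\QQ}[1/(pg)]=1/\Delta+O(\eta)$. By Eq.~\eqref{Psib} and Lemma~\ref{lem1},
\begin{equation}
\Var_{\QQ}(\partial_e\log W)\le C\Big(\frac D{eL}\Big)^2\frac{\log^2L}D+o(1/e^2)=O\Big(\frac{D\eta}{e^2L}\Big).
\end{equation}
This proves Eq.~\eqref{S2} and completes the proof of Theorem~\ref{thm2}. \qed

\section{Discussion and outlook}

The geometric entanglement entropy has two kinds of structure. At finite size it has exactly $m-2$ interior transitions, one for each intermediate Schmidt rank. These weaken quickly with dimension, since $N_k\ge m^2/3-2$. In large dimension a different feature emerges: the mean Weingarten trace decreases until one nat below the Page value and then increases.

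Equation~\eqref{ids} explains this turning point. A typical state on the level set has a single large Schmidt coefficient $p$, and the trace is close to $mn/(e+\log p)$. The term $\log p$ is negligible in the trace itself, but contributes $1/\Delta$ to its derivative. Equation~\eqref{S2} is therefore invisible in the leading saddle-point formula $m^2\log(e/\log m)$.

Theorem~\ref{thm2} has limits. Its error decays only logarithmically in $m$, and we have not made $m_0$ explicit. It does not cover $e>\EP-\delta$, which contains the central peak and the transition near maximal entanglement found in Refs.~\cite{nadal,facchi13}. Extending the derivative estimates to that range would describe how the convex intruder ends. It also remains to list the finitely many possible exceptions in Corollary~\ref{cor}, and to decide whether $\omega$ is unimodal in every dimension.

\end{document}
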